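\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref}

\title{A Simpler Optimal Algorithm for Higher-Order Voronoi Diagrams:\\
The Scarcity of Large Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\maketitle

\begin{abstract}
Chan, Cheng, and Zheng (SODA'24) proved that the order-$k$ Voronoi diagram of $n$ points in the plane, and more generally the $k$-level of $n$ planes in convex position in $\R^3$, can be constructed in optimal $O(n\log n+nk)$ expected time. We give a simpler proof. Our algorithm traces the edges that belong to a random sample of the sites, and then repeats with a denser sample inside the faces that these edges form. The key step of the analysis is a short planarity argument showing that large faces are scarce. The proof needs no decision trees, real algebraic geometry, verification algorithm, or planar separators, and it does not use Ramos's cutting construction.
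\end{abstract}

\section{Introduction}

The \emph{order-$k$ Voronoi diagram} of $n$ sites in $\R^2$ groups the points of the plane according to which $k$ sites are closest to them. It was introduced by Shamos and Hoey~\cite{SH}. For $k\le n/2$ it has size $\Theta(nk)$~\cite{Lee}, and constructing it requires $\Omega(n\log n+nk)$ time in comparison-based models. Table~\ref{tbl} lists some of the steps that led to a matching upper bound.

\begin{table}[h]
\centering
\begin{tabular}{|l|ll|}\hline
authors & time & \\\hline
Lee '82 \cite{Lee} & $O(nk^2\log n)$ & det.\\
Chazelle and Edelsbrunner '87 \cite{CE} & $O(n^2+nk\log^2 n)$ & det.\\
Agarwal, de Berg, Matou\v sek, and Schwarzkopf '98 \cite{ABMS} & $O(n\log^3n+nk\log n)$ & rand.\\
Chan '00 \cite{Chan00} & $O(n\log n+nk\log k)$ & rand.\\
Ramos '99 \cite{Ramos} & $O(n\log n+nk2^{O(\log^*k)})$ & rand.\\
Chan, Cheng, and Zheng '24 \cite{CCZ} & $O(n\log n+nk)$ & rand.\\\hline
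\end{tabular}
\caption{Selected time bounds for $k\le n/2$. See \cite{CCZ} for a fuller list.}\label{tbl}
\end{table}

The only previous proof of the optimal bound known to us is that of Chan, Cheng, and Zheng~\cite{CCZ}. It applies Ramos's divide-and-conquer three times to obtain tiny subproblems, and precomputes a decision tree for them from an arrangement of semialgebraic sets in high dimension. After two more applications of Ramos's scheme, the tree guesses whole diagrams. A separate algorithm, based on a hierarchy of planar separators, verifies the guesses.

\paragraph{New proof.}
We obtain the same theorem (Theorem~\ref{thm:main} below), including the case of planes in convex position, by a direct algorithm whose main loop has three steps. Besides the size of the diagram, we cite three standard results: Chan's reduction to an $O(n^2)$ time bound, dynamic convex hulls in $\R^3$, and the Clarkson--Shor bound on shallow vertices. The first two are also used in~\cite{CCZ}.

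\paragraph{Technical challenges and overview.}
The goal is to construct the diagram in $O(n^2)$ time. It is easy to walk through it at polylogarithmic cost per edge. The cost drops to $\log^{O(1)}b$ per edge in any part of the diagram that is known to involve only $b$ sites. So we would like to cut the diagram into smaller and smaller parts. Doing this recursively with simplices loses a constant factor per level, which is the source of the $2^{O(\log^*k)}$ in Ramos's bound.

We cut along the diagram's own edges, so that no work is spent on artificial boundaries. The edges involving any one site form a cycle. The cycles of a random sample divide the diagram into faces, and the sites involved in a face can be read off its boundary. If the current faces involve at most $b$ sites each, we trace a $b^{-1/20}$ fraction of the cycles inside them, which is cheap enough to absorb the factor $\log^{O(1)}b$. We continue in the new faces that involve at most $\sqrt b$ sites.

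Some new faces may involve more sites than that. We make no attempt to subdivide them, and just walk through all their edges. The heart of the proof is that these large faces contain only an $O(b^{-1/10})$ fraction of the $O(n^2)$ edges, in expectation.

\paragraph{Earlier ideas used.}
Walking along a level with dynamic convex hulls is due to Edelsbrunner and Welzl~\cite{EW}; see also \cite{CE,AM}. The cycle of a site is well known; Claverol et al.~\cite{CHH} study these cycles on the sphere, as we do. The verification algorithm of~\cite{CCZ} already combines such walks with the connectedness of the cycles to restrict the planes relevant to a region, and it is the closest precursor of our algorithm. Refining a subdivision by successively denser samples is familiar from Seidel's triangulation algorithm~\cite{Seidel}. Lemma~\ref{lem:planar} adapts the probabilistic proof of the crossing lemma, in the spirit of the bounds on incidences and many faces in \cite{Szekely,AAS}. The union bounds in Lemma~\ref{lem:sample} are $\varepsilon$-net arguments in the style of~\cite{Clarkson,HW}.

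\section{Preliminaries}

Let $H$ be a set of $n$ nonvertical planes in $\R^3$, and let $1\le k<n$. The \emph{$k$-level} is the polyhedral surface that follows the $(k+1)$-st lowest plane over each point $(x,y)$. We dualize the plane $z=ax+by+c$ to the point $-(a,b,c)$, and write $P$ for the set of dual points. We say that $H$ is in \emph{convex position} if every point of $P$ is a vertex of $\conv P$. This holds, in particular, if every plane contributes a facet to the lower envelope, or every plane to the upper envelope. As usual, we work on a real RAM and assume general position: no four points of $P$ lie in a plane, and no three in a vertical plane.

Lifting each site $(a,b)$ to the plane $z=-2ax-2by+a^2+b^2$ gives planes in convex position. The order-$k$ Voronoi diagram is the projection of those edges of their $k$-level that have $k-1$ planes strictly below. Negating $z$ gives the farthest-point diagram instead.

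\begin{lemma}[Chan~\cite{Chan00}]\label{lem:reduce}
If any level of $n$ planes in convex position can be constructed in $O(n^2)$ expected time, then the $k$-level of $n$ such planes can be constructed in $O(n\log n+nk)$ expected time.
\end{lemma}

The reduction computes a shallow cutting in $O(n\log n)$ time~\cite{Ramos,CT}, and calls the given algorithm on its $O(n/k)$ conflict lists, each a subset of $O(k)$ planes.

\paragraph{The diagram on the sphere.}
To avoid unbounded edges, we work on the unit sphere of directions. For a direction $u$, order the points $p\in P$ by decreasing $\langle u,p\rangle$. If the $k$-th and $(k+1)$-st values differ, let $S(u)$ be the set of the first $k$ points. The directions for which they are equal form a graph $G=G_k$ drawn on the sphere. For an oriented plane, \emph{above} will mean strictly on the side to which its normal points.
\begin{itemize}
\item An \emph{edge} of $G$ is swept out by the normal of a plane that rotates about two points $g,h\in P$, meets no other point, and has $k-1$ points above it. Its \emph{labels} are $g$ and $h$. The set $S(u)$ is locally constant off $G$, and crossing this edge exchanges $g$ and $h$.
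\item A \emph{vertex} of $G$ is the normal of a plane through three points $f,g,h\in P$, its \emph{labels}, with $k-1$ or $k-2$ points above it. It has exactly three edges, labeled $fg$, $gh$, and $hf$. The edge $gh$ is obtained by tilting the plane so that $f$ goes below it in the first case, and above it in the second.
\end{itemize}
For points in convex position, $G$ has $O(nk)$ vertices and edges~\cite{Lee,CS}.

The bottom-to-top order of $H$ over $(x,y)$ is the order of $P$ in the direction $(x,y,1)$. Hence the edges of the $k$-level correspond to the edges of $G_k$ and $G_{k+1}$, clipped to the open upper hemisphere ($G_n$ is empty). We can assemble the level from these two graphs in $O(n^2)$ time, identifying common vertices by radix sorting their labels. Moreover, $G_{n-k}$ is the antipodal image of $G_k$. It therefore suffices to construct $G$ in $O(n^2)$ expected time when $k\le n/2$, which we assume in what follows.

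\section{Large Faces Are Scarce}

For $h\in P$, let $C_h$ be the union of the closed edges that have $h$ as a label. For $R\subseteq P$, let $G[R]=\bigcup_{h\in R}C_h$. Call $R$ \emph{spanning} if $G[R]$ is connected and meets $C_h$ for every $h\in P$.

\begin{observation}\label{obs:cycle}
Each $C_h$ is a cycle. If $R$ meets every open halfspace containing at least $k$ points of $P$, then $R$ is spanning.
\end{observation}
\begin{proof}
By convex position, $h$ comes strictly first in some direction $u_0$. As $u$ moves along a meridian from $u_0$ to $-u_0$, every other point overtakes $h$ exactly once. The meridian meets $C_h$ exactly where the $k$-th overtaking occurs, counted with multiplicity. This point varies continuously with the meridian, so $C_h$ is a simple closed curve.

Let $gh$ be an edge of $\conv R$. Take a plane through $g$, $h$, and no other point of $P$, with no point of $R$ above it. It has at most $k-1$ points above it, and so at least $n-k-1\ge k-1$ below it. Rotating it by $\pi$ about $gh$ exchanges these two counts, one point at a time. At some moment exactly $k-1$ points are above it, so $C_g$ and $C_h$ share an edge. Since the edges of $\conv R$ connect all of $R$, the graph $G[R]$ is connected. The same argument for $R\cup\{h\}$ shows that $G[R]$ meets any given $C_h$.
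\end{proof}

In particular, $G=G[P]$ is connected. Also, every superset of a spanning set is spanning.

Let $R$ be spanning. A \emph{face of $R$} is a component $F$ of the complement of $G[R]$ in the sphere. Its boundary $\partial F$ is connected, because $G[R]$ is. By the \emph{vertices of $F$} we mean all vertices of $G$ in $F\cup\partial F$. Let $L(F)$ be the set of labels of the edges on $\partial F$, and let $d(F)=|L(F)\cap R|\ge1$.

\begin{observation}\label{obs:list}
Every edge inside $F$ with label $h$ is joined to $\partial F$ by an arc of $C_h$ inside $F$. The set $L(F)$ contains all labels of all vertices of $F$. In particular, $|L(F)|\ge3$, and $F$ has $O(|L(F)|^3)$ vertices.
\end{observation}
\begin{proof}
Follow $C_h$ from the edge until it first meets $G[R]$. This happens at a vertex of $\partial F$ with label $h$. Every vertex of $\partial F$ lies on two boundary edges, which between them carry its three labels.
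\end{proof}

The next lemma is the key to the analysis. It holds for every choice of $R$, random or not.

\begin{lemma}\label{lem:planar}
For every spanning $R$ and every $t>0$, the sum of $d(F)$ over the faces of $R$ with $d(F)\ge t$ is $O(n+n^2/t)$.
\end{lemma}
\begin{proof}
Let $I$ be this sum, and let $N=O(n^2)$ be the number of edges of $G$. Since $I\le4N$, we may assume $t\ge16$. There are at most $I/t$ faces with $d(F)\ge t$. For each such $F$ and each $h\in L(F)\cap R$, fix a \emph{witness} edge on $\partial F$ with label $h$.

Form $X$ by picking each point of $R$ independently with probability $q=8/t\le1/2$. From each cycle $C_h$ with $h\in X$, remove the closed edges whose two labels are both in $X$. Two cycles can meet only in a closed edge that they share, so the remaining connected \emph{pieces} are pairwise disjoint. They are also disjoint from the faces. Their expected number is at most $qn+2q^2N$.

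With probability at least $q(1-q)\ge4/t$, the point $h$ is in $X$ and the other label of the witness of $(F,h)$ is not. In that case, join $F$ to the piece of $C_h$ containing the interior of the witness. This defines a simple bipartite graph on faces and pieces. It is planar, since it records contacts along arcs between disjoint connected sets on the sphere. By Euler's formula it has at most twice as many edges as nodes. Taking expectations,
\[
\frac{4I}{t}\ \le\ 2\left(\frac It+\frac{8n}{t}+\frac{128N}{t^2}\right),
\qquad\text{so}\qquad I\le 8n+\frac{128N}{t}.\qedhere
\]
\end{proof}

To pass from $d(F)$ to the number of vertices of $F$, we use a standard bound.

\begin{lemma}[Clarkson and Shor~\cite{CS}]\label{lem:cs}
Let $m\ge1$, and let each of $\ell$ points in general position in $\R^3$ be marked ``above'' or ``below''. Then $O(\ell m^2)$ oriented planes through three of the points have at most $m$ points strictly on the wrong side.
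\end{lemma}

In the dual, with upward and downward normals treated separately, this is the $O(\ell m^2)$ bound on the number of vertices that violate at most $m$ of $\ell$ halfspaces in $\R^3$.

\begin{lemma}\label{lem:sample}
Let $R$ be spanning, let $3\le b\le n$, and let $\mathcal F$ be a collection of faces $F_0$ of $R$ with $|L(F_0)|\le b$. Form $Q$ by picking each point of $P$ independently with probability $b^{-1/20}$. Call a face $F$ of $R\cup Q$ \emph{large} if it lies in a member of $\mathcal F$ and $|L(F)|>\sqrt b$. Then the numbers of vertices of the large faces have expected sum $O(n^2/b^{1/10})$.
\end{lemma}
\begin{proof}
Let $m=b^{1/10}$ and $\delta=\exp(-b^{1/20})$. A fixed set of more than $jm$ points misses $Q$ with probability at most $\delta^j$. Below, $d(F)$ is taken with respect to $R\cup Q$. Call $F_0\in\mathcal F$ \emph{good} if every face $F\subseteq F_0$ of $R\cup Q$ has two properties:
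\begin{enumerate}
\item[(a)] $|L(F)|\le3m\,d(F)$;
\item[(b)] for any two vertices of $F$, at most $m$ points of $P$ are above the plane of one and below the plane of the other.
\end{enumerate}
We claim that each $F_0$ is good with probability $1-O(1/b)$. We may assume that $b$ exceeds a large constant.

For (a), let $D=L(F)\cap Q\subseteq L(F_0)$. Every edge of $\partial F$ lies in $\partial F_0$ or in $G[D]$, so $F$ is a component of $F_0\setminus G[D]$. Such a component is specified by $D$ and by one side of one edge in $F_0\cup\partial F_0$. Thus there are $O(b^{j+3})$ candidates with $|D|=j$, and they do not depend on $Q$. A candidate can occur only if all its boundary labels outside $D$ miss $Q$. Hence, except with probability $\sum_{j\ge0}O(b^{j+3})\delta^{j+1}=O(1/b)$, every $F$ satisfies $|L(F)|\le|D|+(|D|+1)m$. This gives (a), because $d(F)\ge\max(|D|,1)$.

For (b), no edge inside $F$ has a label in $Q$, so $S(u)\cap Q$ is the same for all $u\in F\setminus G$. A point above the plane of a vertex $v$ and below the plane of a vertex $w$ is in $S(u)$ for $u$ near $v$, but not for $u$ near $w$. So if $v$ and $w$ are both vertices of $F$, all such points miss $Q$. Since $F_0$ has $O(b^6)$ pairs of vertices, (b) fails with probability $O(b^6\delta)=O(1/b)$. This proves the claim.

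Every vertex belongs to at most three faces of $R$ and at most three faces of $R\cup Q$. So the members of $\mathcal F$ that are not good contribute $O(n^2/b)$ to the expected sum.

Now let $F$ be a large face inside a good $F_0$. Mark the points of $L(F)$ according to their side of the plane of one fixed vertex of $F$, marking its three labels arbitrarily. By Observation~\ref{obs:list} and (b), every vertex of $F$ gives an oriented plane through three points of $L(F)$ with at most $m+3$ points on the wrong side. By Lemma~\ref{lem:cs} and (a), $F$ has $O(|L(F)|m^2)=O(m^3d(F))$ vertices. Also by (a), $d(F)>\sqrt b/(3m)=b^{2/5}/3$. Lemma~\ref{lem:planar} now bounds the total over all these faces by
\[
O\!\left(m^3\left(n+n^2/b^{2/5}\right)\right)\ =\ O\!\left(n^2/b^{1/10}\right).\qedhere
\]
\end{proof}

\section{The Algorithm}

We need one data structure. Its queries are dual to ray shooting inside a lower or upper envelope of planes.

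\begin{lemma}[Dynamic gift wrapping~\cite{Chan10}]\label{lem:hull}
For some constant $c\ge1$, a set of at most $b$ points in $\R^3$ can be maintained under insertions, deletions, and the following queries, in $O(\log^c b)$ expected amortized time per operation: given a plane that misses the convex hull and a line in that plane, report the first point hit as the plane rotates about the line in a given sense.
\end{lemma}

\paragraph{Tracing a subgraph.}
Let $G'$ be a connected subgraph of $G$. Suppose that we know one of its vertices, and a set $L$ of at most $b$ points containing the labels of all its vertices. Suppose also that at each vertex we can tell which of the three edges belong to $G'$. Then we can \emph{trace} $G'$ by depth-first search in $O((|L|+|G'|)\log^c b)$ expected time, as follows.

Keep the points of $L$ above and below the current plane in two copies of the structure of Lemma~\ref{lem:hull}. To leave a vertex along the edge $gh$, insert its third label into the appropriate copy. Then find, with two queries, the first point of $L$ hit as the plane rotates about $gh$. This is also the first point of $P$ hit, because $L$ contains the labels of the next vertex. Delete the point from its copy; the side it came from tells us whether the new vertex has $k-2$ or $k-1$ points above it. Updates are undone when the search backtracks, and the $O(b^3)$ vertices of $G'$ are kept in a balanced search tree as they are found.

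\begin{theorem}\label{thm:quadratic}
The graph $G$ can be constructed in $O(n^2)$ expected time.
\end{theorem}
\begin{proof}
We may assume that $n$ exceeds a large constant.

\paragraph{Getting started.}
For any $h\in P$ we can find a vertex of $C_h$ in $O(n\log n)$ time: take an edge $gh$ of $\conv P$, and sort the other points by angle around it. The proof of Observation~\ref{obs:cycle} shows that an edge of $G$ labeled $gh$ will turn up. If $k\le\sqrt n$, then $G$ has size $O(n^{3/2})$, so we trace all of it with $L=P$ and stop.

Otherwise, form $R$ by picking each point with probability $n^{-1/20}$. Open halfspaces cut out $O(n^3)$ subsets of $P$, and each subset of size at least $k$ misses $R$ with probability at most $\exp(-n^{9/20})$. By Observation~\ref{obs:cycle}, $R$ is spanning with probability at least $1/2$. Trace one component of $G[R]$ with $L=P$. The set $R$ is spanning exactly when all $n$ labels appear; if they do not, we start again. Since each edge has two labels, the expected time is $O(n^{2-1/20}\log^c n)$.

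\paragraph{Refining the faces.}
We maintain a spanning set $R$, a number $b$, and a collection of \emph{open} faces of $R$. The invariant is that $|L(F_0)|\le b$ for every open face $F_0$, and that all edges of $G$ not inside an open face are known. Initially $b=n$ and all faces are open. While $b\ge3$, we perform the following round.
\begin{enumerate}
\item Form $Q$ by picking each point of $P$ independently with probability $b^{-1/20}$, and add $Q$ to $R$.
\item For each open face $F_0$, use the set $L(F_0)$ to trace $\partial F_0$ together with the edges inside $F_0$ that have a label in $Q$. This splits $F_0$ into faces $F$ of the new $R$. Walk around each of them to collect $L(F)$.
\item For each of these faces with $|L(F)|>\sqrt b$, use the set $L(F)$ to trace $\partial F$ together with all edges inside $F$. The remaining new faces are the open faces of the next round. Replace $b$ by $\sqrt b$.
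\end{enumerate}
By Observation~\ref{obs:list}, the subgraphs traced in steps 2 and 3 are connected, the sets used contain all their labels, and $L(F)\subseteq L(F_0)$. At a boundary vertex, the cyclic order of the three edges tells us whether the third edge enters the face. So each tracing is valid and the invariant is preserved. Once $b<3$ there is no open face, since every face has at least three labels. Thus all of $G$ is known at the end.

\paragraph{Running time analysis.}
Consider the round with parameter $b$, and let $p=b^{-1/20}\le3^{-1/20}$. The earlier rounds sampled with probabilities $p^2,p^4,\ldots$, and the initial sample used a probability of at most $p$. Conditioning the initial sample on being spanning at most doubles its expected number of edges. So after step 1, the expected size of $G[R]$ is
\[
O\!\left(n^2(p+p^2+p^4+\cdots)\right)=O(n^2/b^{1/20}).
\]
Step 2 visits only edges of $G[R]$, each $O(1)$ times, and each set $L(F)$ is at most twice as large as the boundary it comes from. By Lemma~\ref{lem:sample}, step 3 visits $O(n^2/b^{1/10})$ edges in expectation. Each visit costs $O(\log^c b)$, and step 1 takes $O(n)$ time. Summing over the rounds, the expected time is
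\[
\sum_{b}O\!\left(\frac{n^2\log^c b}{b^{1/20}}\right)\ =\ O(n^2),
\]
because the values of $b$, read from the last round to the first, start at $3$ or more and are repeatedly squared.
\end{proof}

Theorem~\ref{thm:quadratic} gives any level in $O(n^2)$ expected time, as explained in Section~2. Lemma~\ref{lem:reduce} then yields the theorem of Chan, Cheng, and Zheng.

\begin{theorem}\label{thm:main}
Given $n$ planes in convex position in $\R^3$, we can construct their $k$-level in $O(n\log n+nk)$ expected time. Given $n$ points in $\R^2$, we can construct their nearest-point or farthest-point order-$k$ Voronoi diagram within the same bound.
\end{theorem}

\section{Final Remarks}

The exponents were not optimized, and the analysis leaves polynomial slack in $b$. In particular, Lemma~\ref{lem:hull} may be replaced by any structure with $O(b^{\varepsilon})$ time per operation for a fixed $\varepsilon<1/20$, such as the older one of Agarwal and Matou\v sek~\cite{AM}.

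Convex position enters only through the size of $G$ and Observation~\ref{obs:cycle}. The connectedness of the cycles does double duty: it lets the algorithm read $L(F)$ from the boundary, and it keeps the number of pieces in Lemma~\ref{lem:planar} small.

Like the algorithm of~\cite{CCZ}, ours is randomized. We do not know whether the samples can be chosen deterministically within the same time bound.

\end{document}
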